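# The conformal geometry of random minimal factorizations of a long cycle: random polynomials with prescribed critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimal factorizations of the $n$-cycle are in bijection with the monic centred polynomials of degree $n$ having $n-1$ given distinct critical values. We determine the asymptotic shape of a uniformly chosen polynomial, for arbitrary critical values of subexponential size. Its zeros and critical points equidistribute on a universal random dendrite, the conformal welding of the Brownian triangulation. This limit arises exactly when every exponentially small disk misses many more than $\sqrt n$ of the critical values.

The proof rests on a fourth moment bound for the derivative of the associated conformal map, obtained by rotating subtrees and using plurisubharmonicity in the critical values. It also gives a new construction of the limit, and shows that its Riemann map is Hölder continuous with every exponent less than $1/4$.

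## 1. Introduction

### 1.1. Model and motivation

Let $\mathfrak M_n$ be the set of $(n-1)$-tuples of transpositions whose product, read from left to right, is the cycle $(1,\dots,n)$. It has $n^{n-2}$ elements. Féray and Kortchemski [FK18] represented a uniform element of $\mathfrak M_n$ by chords of the unit disk. They showed that the picture formed by the first $K$ factors undergoes a phase transition when $K$ is of order $\sqrt n$, after which it becomes the Brownian triangulation.

These chords describe a holomorphic object. Throughout, a *polynomial of degree $n$* is monic and centred:
$$P(z)=z^n+c_2z^{n-2}+\dots+c_n .$$
If $t=(t_1,\dots,t_{n-1})$ has distinct entries, monodromy is a bijection from the polynomials with critical values $t$ onto $\mathfrak M_n$. Let $\nu_t$ be the uniform law on these polynomials. The map sending a polynomial to its critical values is finite [Loo74; LZ04, Ch. 5]. Counting with multiplicity therefore extends $t\mapsto\nu_t$ continuously to $\mathbb C^{n-1}$.

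We ask what a polynomial with law $\nu_t$ looks like, and how the answer depends on $t$. Earlier work goes in two directions.

- On the combinatorial side, the limits of [FK18] were upgraded by Thévenin [Thé21] to a process of laminations related to the Aldous–Pitman fragmentation [AP98].
- Polynomials with two critical values, or *Shabat polynomials*, give every plane tree a canonical embedding. Biane [Bia09] related it to conformal welding, and Bishop [Bis14] proved that these embedded trees approximate every planar continuum. The closest result to ours is due to Lin and Rohde (see [Lin19]). They proved that the Brownian triangulation has a unique welding, which is Hölder with an unspecified exponent and is the limit of the embeddings of uniform plane trees. Our proofs do not use their theorem.

### 1.2. Welding the Brownian triangulation

Write $\|t\|=\max_k|t_k|$. A polynomial $P$ with critical values $t$ determines a univalent map
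$$\Phi_P(w)=w+\sum_{j\ge1}a_j(P)\,w^{-j},\qquad P(\Phi_P(w))=w^n,\qquad |w|>\|t\|^{1/n}.$$
We write $\Phi[h,x]$ and $\Phi'[h,x]$ for the values of $\Phi$ and $\Phi'$ at $e^{h+2\pi ix}$. Convergence of such maps means locally uniform convergence on $\{|w|>1\}$.

Let $\mathbf e$ be the normalized Brownian excursion. For $x\le y$ in $[0,1]$, set $x\sim y$ and $y\sim x$ if $\mathbf e_x=\mathbf e_y=\min_{[x,y]}\mathbf e$. The quotient $[0,1]/\!\sim$ is the Brownian tree. The union of the chords $[e^{2\pi ix},e^{2\pi iy}]$ with $x\sim y$ is the Brownian triangulation $\mathbf L_\infty$ [Ald94, LGP08].

A *welding* of $\mathbf e$ is a univalent map $W(w)=w+O(1/w)$ on $\{|w|>1\}$, continuous up to the circle, such that
$$W[0,x]=W[0,y]\iff x\sim y .$$

Take a uniform element of $\mathfrak M_n$. As in [FK18], let $\dot{\mathcal P}^{(n)}_K$ be the union of the chords joining cyclically consecutive elements of the cycles of the product of its first $K$ factors, with $j$ placed at $e^{2\pi ij/n}$. This product is the monodromy around $1$ of a Shabat polynomial $S^{(n)}_K$ with critical values $0$ and $1$ (Section 2.1).

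**Theorem 1.1.**

(i) *Almost surely, $\mathbf e$ has a unique welding $W$. It is Hölder continuous up to the circle with every exponent less than $1/4$. There is a constant $C$ such that*
$$\mathbb E\int_0^1|W'[h,x]|^4\,dx\le C\,h^{-2}\log^C(2/h),\qquad 0<h\le 1/2 .$$

(ii) *If $K_n/\sqrt n\to\infty$ and $K_n\le n/2$, then $\big(\dot{\mathcal P}^{(n)}_{K_n},\Phi_{S^{(n)}_{K_n}}\big)\to(\mathbf L_\infty,W)$ in distribution.*

Let $\mathbf T$ be the image of the unit circle under $W$, and let $\mu$ be the image of the uniform law on the circle. Thus $\mathbf T$ is a dendrite homeomorphic to the Brownian tree, and $\mu$ is its harmonic measure seen from infinity.

### 1.3. A sharp universality theorem

Our main result is the following. Repeated critical values are allowed.

**Theorem 1.2.** *Let $t^{(n)}\in\mathbb C^{n-1}$ satisfy $\limsup\|t^{(n)}\|^{1/n}\le1$, and let $P_n$ have law $\nu_{t^{(n)}}$. Then $\Phi_{P_n}\to W$ in distribution if and only if*
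$$\text{for every }\varepsilon>0,\qquad \frac1{\sqrt n}\,\min_{a\in\mathbb C}\#\big\{k:\ |t^{(n)}_k-a|>e^{-\varepsilon n}\big\}\longrightarrow\infty. \tag{$*$}$$
*In this case the following convergences hold jointly with it.*

(i) *The empirical measures of the zeros and of the critical points of $P_n$ both converge to $\mu$.*

(ii) *The set of zeros and the set of critical points both converge to $\mathbf T$ for the Hausdorff distance.*

The hypotheses hold for roots of unity and for the integers $1,\dots,n-1$. They hold almost surely for i.i.d. non-constant critical values with $\mathbb E\log^+|t_1|<\infty$. For $S^{(n)}_{K_n}$, condition $(*)$ says that $K_n$ and $n-K_n$ are both much larger than $\sqrt n$. This is the range in which [FK18] obtains $\mathbf L_\infty$ as the limit of the partial product.

**Strategy of the proof.** We use two properties of the mean of $|a_j|^2$ under $\nu_t$. It is plurisubharmonic in $t$, and it is homogeneous of the very small degree $2(j+1)/n$. Together they show that moving critical values outwards can create very little variance.

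In Section 3 we cut the tree of the polynomial into blocks and rotate each block. A block of capacity $\kappa$ contributes a variance of order $\kappa^4$ to $a_1$. This bounds $\sum\kappa^4$, and gives Hölder estimates uniform in $n$ and $t$. In Section 4 these estimates and the main theorem of [FK18] yield Theorem 1.1. In Section 5 we show that Shabat polynomials are the worst case, and deduce Theorem 1.2 with the area theorem.

The effect of rotating a block is an instance of Schiffer's variation. Uniform rotations produce martingales in a similar way in Hastings–Levitov growth [Sil17]. Deducing uniqueness of the welding from Hölder continuity follows Lin and Rohde.

**Perspective.** We do not identify the limit when $K_n\sim c\sqrt n$. It should be a welding of the lamination $\mathbf L_c$ of [FK18], with a disk in each face. We expect, but do not prove, that the power $h^{-2}$ in Theorem 1.1 is optimal.

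**Notation.** The letters $c,C$ denote positive constants which may change from line to line. The variables $\omega_1,\omega_2,\dots$ are independent and uniform on the unit circle. A *circular polynomial* has conditional law $\nu_\omega$ given $\omega=(\omega_1,\dots,\omega_{n-1})$.

## 2. Polynomials and minimal factorizations

### 2.1. Sheets and trees

Call $t$ *generic* if its entries are nonzero and have distinct arguments in $(0,2\pi)$. Let $P$ have generic critical values $t$, and slit the plane along the half-lines $[1,\infty)\,t_k$. The preimage of the slit plane has $n$ components, called *sheets*, each containing one zero. The critical point above $t_k$ lies on the boundary of two sheets, which we join by an edge labelled $k$. This defines a tree $T(P)$.

For all but finitely many $x\in[0,1]$, the points $\Phi_P[h,x]$ with $h$ large lie in one sheet $v(x)$. Each set $X_v=\{x:v(x)=v\}$ has measure $1/n$. We root $T(P)$ at $v(0)$.

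By Riemann's existence theorem, $P\mapsto T(P)$ is a bijection onto the rooted trees with $n$ unlabelled vertices and edges labelled $1,\dots,n-1$ [LZ04, Ch. 5]. Under $\nu_t$, the tree is therefore a uniform rooted Cayley tree with uniformly labelled edges. If the arguments increase with $k$ and the sheet $v(j/n)$ is named $j$, the edges form the minimal factorization attached to $P$.

As $x$ increases, $v(x)$ crosses an incident edge $k$ whenever $2\pi nx$ passes $\arg t_k$ modulo $2\pi$. So $v(x)$ performs a contour exploration, which makes $T(P)$ a plane tree. If the arguments are i.i.d. uniform, the children of the vertices are ordered uniformly and independently. Then $T(P)$ is a Bienaymé–Galton–Watson (BGW) tree with Poisson(1) offspring, conditioned to have $n$ vertices.

Finally, let $t_1,\dots,t_K$ tend to $1$, and let the other values tend to $0$ along fixed rays, with arguments increasing in $k$. The limit polynomial is $S^{(n)}_K$. Its law is $\nu_{\mathbf 1_A}$, where $\mathbf 1_A$ is the indicator vector of any set $A$ of $K$ indices. The solutions of $S^{(n)}_K=1$ are the points $\Phi[0,j/n]$. Two of them coincide exactly when their indices are connected by edges with labels at most $K$, that is, when they lie in the same cycle of the partial product.

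### 2.2. Univalent maps

We use the following classical facts [Pom92] on a univalent map $\Phi(w)=w+\sum_{j\ge1}a_jw^{-j}$ of $\{|w|>1\}$. Here $0<h,h'\le1$.

**(U1)** The omitted set lies in $\{|z|\le2\}$ and has area $\pi(1-\sum j|a_j|^2)$. Also $|\Phi'[h,x]|\le C/h$.

**(U2)** The distance from $\Phi[h,x]$ to the omitted set is at least $h|\Phi'[h,x]|/4$.

**(U3)** If $N^{-1}\le h'/h\le N$ and $|x-x'|\le Nh$, then $|\Phi'[h',x']|\le CN^C|\Phi'[h,x]|$.

We also recall that the diameter of a continuum is at most four times its logarithmic capacity.

### 2.3. Averaging over polynomials with given critical values

For $q\ne0$, set $P^q(z)=q^nP(z/q)$. This multiplies the critical values by $q^n$, and $\Phi_{P^q}(w)=q\Phi_P(w/q)$. Define
$$G_j(t)=\nu_t(|a_j|^2),\qquad \Gamma_j(n)=\mathbb E\,G_j(\omega).$$
By scaling and (U1),
$$G_j(\lambda t)=|\lambda|^{2(j+1)/n}G_j(t),\qquad |a_j(P)|\le\|t\|^{(j+1)/n}. \tag{1}$$
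In particular, when $\limsup\|t^{(n)}\|^{1/n}\le 1$, convergence of the maps is equivalent to convergence of their coefficients.

**Lemma 2.1.** *Let $u$ be continuous and plurisubharmonic on the polynomials whose critical values satisfy $\|t\|<R$. Then $t\mapsto\nu_t(u)$ is continuous and plurisubharmonic on $\{\|t\|<R\}$. In particular, its mean at $t=(r_k\omega_k)_k$ is nondecreasing in each $r_k$.*

*Proof.* Where the entries of $t$ are distinct, the polynomials with critical values $t$ are locally holomorphic functions of $t$. So $\nu_t(u)$ is plurisubharmonic outside finitely many hyperplanes. It is continuous, hence plurisubharmonic everywhere. ∎

**Lemma 2.2.** *Assume that $\limsup\|t^{(n)}\|^{1/n}\le1$. Then $G_j(t^{(n)})\le\Gamma_j(n)+o(1)$ for every $j$. If moreover $G_j(t^{(n)})-\Gamma_j(n)\to0$ for every $j$, then $P_n\sim\nu_{t^{(n)}}$ can be coupled with a circular polynomial $P_n^\circ$ so that $a_j(P_n)-a_j(P^\circ_n)\to0$ in probability for every $j$.*

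*Proof.* By continuity we may assume that $t=t^{(n)}$ is generic. Let $R=n^2\max(1,\|t\|)$, so that $R^{1/n}\to1$. Let the $t_k$ perform independent planar Brownian motions, each stopped on the circle of radius $R$. Almost surely they never collide, so $P_n$ can be continued along their paths.

We end with a polynomial $P^*$ with critical values $t^*$. Continuation is a bijection, so $P^*$ has conditional law $\nu_{t^*}$. By the Poisson formula, the law of $t^*$ has density $1+O(1/n)$ with respect to that of $R\omega$.

The coefficient $a_j$ is bounded and locally holomorphic in the critical values, so it evolves as a martingale. Hence
$$\mathbb E|a_j(P^*)-a_j(P_n)|^2=\mathbb E\,G_j(t^*)-G_j(t)=\Gamma_j(n)-G_j(t)+o(1).$$
Both assertions follow after rescaling $P^*$ by $R^{-1/n}$. ∎

## 3. A fourth moment estimate

This section is devoted to the following bound.

**Proposition 3.1.** *There is a constant $C$ such that, for $n\ge C$, $\|t\|\le1$ and $(\log n)^2/n\le h\le1/2$, a polynomial $P\sim\nu_t$ satisfies*
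$$\mathbb E\int_0^1|\Phi_P'[h,x]|^4dx\le Ch^{-2}\log^C(2/h).$$

We work with an auxiliary model. Fix $\sigma<0$ and a set $J$ of *marked* labels, and let
$$t_k=\omega_k\quad(k\in J),\qquad t_k=e^{\sigma}\omega_k\quad(k\notin J),\qquad P\sim\nu_t. \tag{2}$$
Removing the marked edges cuts $T(P)$ into *blocks*. They correspond to the components of $\{|P|<1\}$.

| Symbol | Meaning, for a block $b$ |
|---|---|
| $m_b$ | its number of vertices |
| $B_b$ | the union of the sets $X_v$, $v\in b$, of measure $m_b/n$ |
| $D_b$ | its component of $\{\lvert P\rvert<1\}$, a Jordan domain on which $P$ has degree $m_b$ |
| $C_b$ | its *core* $D_b\cap\{\lvert P\rvert\le e^\sigma\}$, a continuum |
| $\kappa_b$ | the logarithmic capacity of $C_b$ |
| $r_b$ | $e^{\sigma/m_b}$ |

### 3.1. Rotating the blocks

**Lemma 3.2.** *In the model (2), with the convention $\Gamma_1(1)=0$,*
$$\mathbb E\sum_b\frac{\Gamma_1(m_b)}{m_b}\,r_b^4(1-r_b)^8\,\kappa_b^4\le\frac1n .$$

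*Proof.* **Step 1: surgery.** Call *skeleton* the following data: the values $t_k$ for $k\in J$, the two angles $x$ at which $v(x)$ crosses each marked edge, and the allocation of the unmarked labels to the blocks. It determines the covering $P$ above $\{|z|\ge1\}$. On each $\partial D_b$, distinguish the point $\Phi_P[0,j/n]$ with the smallest $j$.

Suppose we are given, for each block, a polynomial $Q_b$ of degree $m_b$ with critical values in the open unit disk. Remove $D_b$ and glue in $\{|Q_b|<1\}$. For the gluing, use the homeomorphism of boundaries which preserves the values of the polynomials and sends $\Phi_{Q_b}(1)$ to the distinguished point. By Riemann's existence theorem, the resulting branched covering is a unique polynomial $\mathcal S((Q_b)_b)$ with the same external angles.

For given critical values and skeleton, $\mathcal S$ is a bijection from the tuples $(Q_b)$ with the allocated critical values onto the polynomials with that skeleton. The number of these tuples does not depend on the unmarked critical values. We can therefore write $P=\mathcal S((Q_b^{r_b})_b)$, where, given the skeleton, the $Q_b$ are independent circular polynomials of degrees $m_b$. The joint law of the skeleton and the $Q_b$ does not depend on $\sigma$.

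Set
$$F(q)=a_1\big(\mathcal S((Q_b^{q_b})_b)\big),\qquad 0<|q_b|<1 .$$
All these polynomials have simple critical points $z_k$. A variation $\delta P$ has degree at most $n-2$ and changes the critical values by $\delta t_k=\delta P(z_k)$. By Lagrange interpolation, the critical values are local holomorphic coordinates. Since $a_1=-c_2/n$, we also get
$$\partial a_1/\partial t_k=-1/P''(z_k). \tag{3}$$
Thus $F$ is holomorphic. It is bounded by $1$, so it extends to the unit polydisk as a power series $\sum_\alpha F_\alpha q^\alpha$.

**Step 2: homogeneity.** The law of $Q_b$ is invariant under $Q\mapsto Q^q$ for $|q|=1$. By Parseval's identity,
$$M(\sigma):=\mathbb E|a_1(P)|^2=\mathbb E\sum_\alpha|F_\alpha|^2\exp\Big(2\sigma\sum_b\frac{\alpha_b}{m_b}\Big).$$
By (1), $e^{-4\sigma/n}M(\sigma)$ is the mean of $G_1$ when the unmarked values have modulus $1$ and the marked ones have modulus $e^{-\sigma}$. By Lemma 2.1 it is nonincreasing in $\sigma$. Hence $M'(\sigma)\le4M(\sigma)/n\le4/n$.

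Let $f_b$ be the coefficient of $q_b^2$ in $F$ when every other variable $q_{b'}$ equals $r_{b'}$. In the series for $M'(\sigma)$, keep for each $b$ only the terms with $\alpha_b=2$. Parseval's identity in the other variables gives
$$\mathbb E\sum_b\frac{r_b^4\,|f_b|^2}{m_b}\le\frac1n. \tag{4}$$

**Step 3: the coefficient $f_b$.** Fix $b$ with $m=m_b\ge2$, and write $Q=Q_b$. Let $q=q_b$ vary while the other variables stay at $r_{b'}$, and call $P_q$ the resulting polynomial. The gluing gives a univalent map $g_q:\{|Q^q|<1\}\to\{|z|\le2\}$ with $P_q\circ g_q=Q^q$.

Let $\zeta_k$ be the critical points of $Q$. Then $P_q''(g_q(q\zeta_k))\,g_q'(q\zeta_k)^2=q^{m-2}Q''(\zeta_k)$, so (3) yields
$$q\,\partial_qF=-q^2\sum_k\frac{mQ(\zeta_k)}{Q''(\zeta_k)}\,g_q'(q\zeta_k)^2 .$$
The same computation applied to $a_1(Q^q)=q^2a_1(Q)$ gives $2a_1(Q)=-\sum_k mQ(\zeta_k)/Q''(\zeta_k)$.

By Montel's theorem, along a sequence $q\to0$ the maps $g_q$ converge in the unit disk to a map $g$, which is univalent or constant. It follows that
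$$f_b=a_1(Q)\,g'(0)^2 .$$

For $|q|\le r_b$, the complement of $g_q(\{|Q^q|\le e^\sigma\})$, viewed as a branched covering, depends neither on $q$ nor on $Q$. These complements are thus conformally equivalent by maps tangent to the identity at infinity. So all these sets have capacity $\kappa_b$, and $\kappa_b$ does not depend on $Q_b$.

As $q\to0$, the sets converge to $g(\{|\zeta|\le r_b\})$. Koebe's growth theorem then gives $\kappa_b\le|g'(0)|/(1-r_b)^2$. Hence
$$|f_b|^2\ge(1-r_b)^8\,|a_1(Q_b)|^2\,\kappa_b^4 .$$
Insert this in (4) and average over $Q_b$. ∎

To use this lemma we need a lower bound on $\Gamma_1$.

**Lemma 3.3.** *We have $\liminf_{n\to\infty}\Gamma_1(n)>0$.*

*Proof.* By Lemma 2.1, $\Gamma_1(n)\ge\mathbb E|a_1(P)|^2$ in the model (2), whatever $J$ and $\sigma$ are.

By convergence to the Brownian tree [Ald93], there is a constant $A\ge1$ such that the following event has probability bounded below. The tree has diameter at most $A\sqrt n$, and at least $\sqrt n$ of its edges split it into two parts of size at least $n/3$.

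Fix a small $\delta>0$ and mark each label independently with probability $\delta/(2A\sqrt n)$. With probability bounded below, one of these balanced edges is marked. Condition on the first such edge in a fixed order. The expected proportion of vertices separated from it by another mark is at most $\delta/2$. So, with probability bounded below, there are two blocks of sizes $\ell_1n$ and $\ell_2n$ with $\ell_1,\ell_2\ge1/4$ and $\ell_1+\ell_2\ge1-\delta$.

The annulus $D_b\setminus C_b$ has modulus $|\sigma|/(2\pi m_b)$ and lies in $\{|z|\le2\}$. We can thus choose $\sigma=\sigma(n)$ so that all cores have diameter at most $\delta$. Let $p_1,p_2$ be zeros in the cores of the two large blocks.

If $|p_1-p_2|\le1/2$, then $|P|^{1/n}\le(1/2+\delta)^{1-\delta}4^\delta<1$ on the segment $[p_1,p_2]$. This is impossible, since $p_1$ and $p_2$ lie in different components of $\{|P|<1\}$. So $|p_1-p_2|>1/2$. As the zeros sum to $0$,
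$$2a_1(P)=\frac1n\sum_{P(p)=0}p^2=\ell_1\ell_2(p_1-p_2)^2+O(\delta).$$
For small $\delta$ this is bounded away from $0$. ∎

### 3.2. Good blocks

From now on $h$ is small, $N=nh$ is larger than a suitable constant, and $\sigma=-N$. Each label is marked independently with probability $N^{-1/2}$. Call a block *good* if $N\le m_b\le2N$. Then $r_b\in[e^{-1},e^{-1/2}]$, so Lemmas 3.2 and 3.3 give
$$\mathbb E\sum_{b\text{ good}}\kappa_b^4\le Ch. \tag{5}$$

**Lemma 3.4.** *For every good block, $\inf_{x\in B_b}h|\Phi_P'[h,x]|\le C\kappa_b$.*

*Proof.* For $x\in B_b$, consider the curve in the sheet $v(x)$ on which $P=se^{2\pi inx}$, with $e^{-N}\le s\le e^N$. It joins $C_b$ to $\Phi_P[h,x]$. In the local coordinate $\frac1n\log P$, these curves are disjoint parallel segments of length $2h$ and total width $2\pi m_b/n$. Their family has modulus $\pi m_b/N\ge\pi$.

Let $d$ be the diameter of $C_b$, and let $R=\inf_{x\in B_b}\operatorname{dist}(\Phi_P[h,x],C_b)$. If $R>d$, every curve crosses a fixed round annulus with radii $d$ and $R$. The modulus is then at most $2\pi/\log(R/d)$. In all cases $R\le e^2d\le4e^2\kappa_b$, and (U2) concludes the proof. ∎

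Let $L=h\log^3(1/h)$, and divide $[0,1]$ into $\lfloor1/L\rfloor$ equal intervals.

**Lemma 3.5.** *With probability at least $1-h^4$, each of these intervals contains $B_b$ for some good block $b$.*

*Proof.* List the vertices in depth-first order. For each, record its number of children and whether the edge to its parent is marked, giving the root an independent mark. By the cyclic lemma, this word is a cyclic shift of a word with i.i.d. letters, conditioned on having $n-1$ children in total.

Call a word *favourable* if it codes a tree of size between $3N/2$ and $2N$, whose root is marked and is joined to at least $N$ vertices by unmarked edges. A favourable subword codes the subtree above some vertex, and the block of this vertex is good.

An unconditioned BGW tree has size in $[3N/2,2N]$ with probability at least $cN^{-1/2}$. Given this, its height is at most $\sqrt N/10$ with probability at least $c$ [Ald93]. In that case the marks cut off at most a tenth of the vertices on average. By Markov's inequality, a tree with a marked root is favourable with probability at least $cN^{-1/2}$.

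Now read an i.i.d. word in successive trials. In each trial, wait for a marked letter and read the tree starting there, stopping after at most $2N$ letters. The trials are i.i.d., with mean duration at most $C\sqrt N$. For $i\le c\sqrt N$, the $i$-th tree starts before time $N$ with probability at least $1/2$, independently of its shape. The events that it does so and is favourable are disjoint as $i$ varies. Hence a window of $\lceil3N\rceil$ letters contains a favourable subword with probability at least $c$.

Divide the word into such windows, and let $k=\lceil\log^2(1/h)\rceil$. By the local limit theorem, the conditioning multiplies the probability of an event depending on at most $n/2$ letters by at most $C$. So the probability that some $k$ consecutive windows all fail is at most $Ch^{-1}(1-c)^k\le h^4/2$. Outside this event, any $CNk$ cyclically consecutive letters contain a favourable subword. The same holds for the mirror image of the tree, which has the same law.

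An interval $I$ of length at least $L$ meets at least $nL$ sets $X_v$. The contour exploration therefore makes at least $nL-1$ steps during $I$. Up to taking the mirror image, at least half of them go away from the root. These steps discover consecutive vertices in depth-first order. Since $nL=N\log^3(1/h)$, these vertices contain a favourable subword even after discarding the last one. The corresponding subtree is explored entirely during $I$. ∎

### 3.3. Proof of Proposition 3.1

By (U1), we may assume that $h$ is small. Consider first the model of Section 3.2. If an interval $I$ of the subdivision contains $B_b$ for a good block $b$, then Lemma 3.4 and (U3) give
$$\sup_{x\in I}|\Phi_P'[h,x]|\le C\log^C(1/h)\,\kappa_b/h .$$
Different intervals use different blocks. We apply (5) on the event of Lemma 3.5 and (U1) on its complement:
$$\mathbb E\int_0^1|\Phi_P'[h,x]|^4dx\le C\log^C(1/h)\cdot Lh^{-4}\cdot h+C\le Ch^{-2}\log^C(1/h).$$

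The function $u(P)=|\Phi_P'[h,x]|^4$ is plurisubharmonic where $\|t\|<e^{nh}$. By Lemma 2.1, the bound persists when the moduli of the marked values are lowered from $1$ to $e^{-nh}$. The resulting polynomial is $(P^\circ)^{q}$, with $q=e^{-h}$ and $P^\circ$ circular. Its derivative at $[h,x]$ is $\Phi'_{P^\circ}[2h,x]$. This proves the estimate for circular polynomials and all $h\ge C/n$.

Finally, if $\|t\|\le1$, the Poisson inequality in each variable gives
$$\nu_t(u)\le\Big(\frac{n+1}{n-1}\Big)^{n-1}\mathbb E\,\nu_{n\omega}(u)\le e^2\,\mathbb E\Big|\Phi'_{P^\circ}\Big[h-\frac{\log n}n,\,x\Big]\Big|^4 .$$
Since $h-(\log n)/n\ge h/2$, the proposition follows. ∎

## 4. Shabat polynomials and the proof of Theorem 1.1

Assume that $K_n/\sqrt n\to\infty$ and $K_n\le n/2$. Write $S_n=S^{(n)}_{K_n}$ and $\Phi_n=\Phi_{S_n}$, and fix $0<\alpha<1/4$.

### 4.1. Tightness

**Lemma 4.1.** *There is a tight sequence $(Z_n)$ such that, for $1/(3n)\le h\le1/2$,*
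$$\sup_x|\Phi_n'[h,x]|\le Z_nh^{\alpha-1},\qquad \max_j\big|\Phi_n[0,j/n]-\Phi_n[h,j/n]\big|\le Z_nh^\alpha .$$

*Proof.* By (U3), $\sup_x|\Phi_n'[h,x]|^4\le Ch^{-1}\int_0^1|\Phi_n'[h,x]|^4dx$. Proposition 3.1 then gives
$$\mathbb E\sup_x\big(h^{1-\alpha}|\Phi_n'[h,x]|\big)^4\le Ch^{1-4\alpha}\log^C(2/h)$$
for $h\ge(\log n)^2/n$. By (U3) this extends to $h\ge1/(3n)$, with a larger $C$. Summing over dyadic $h$ and using (U3) once more proves the first bound.

The point $z=\Phi_n[0,j/n]$ is a root of $S_n-1$. Its multiplicity $m$ is the size of a component of the forest formed by the first $K_n$ edges. This is a uniform rooted forest [Pit99]. Its component sizes are those of $n-K_n$ independent Poisson$(K_n/n)$ BGW trees, conditioned on having total size $n$. The conditioning has probability at least $c/\sqrt n$, and the sizes have uniform exponential tails because $K_n/n\le1/2$. So with probability tending to $1$, all the multiplicities are at most $C\log n$.

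The only critical value of $S_n$ in the open disk of centre $1$ and radius $1$ is $1$. Hence there is a univalent map $g$ on the unit disk with $g(0)=z$ and $S_n(g(\zeta))=1+\zeta^m$. We choose it so that $g((0,1))$ lies on the external ray of angle $j/n$.

Let $\zeta_0=2^{-1/m}$ and $h_0=\frac1n\log\frac32$. Then $g(\zeta_0)=\Phi_n[h_0,j/n]$ and $|g'(\zeta_0)|\le\frac mn|\Phi_n'[h_0,j/n]|$. By Koebe's distortion theorem,
$$|g(\zeta_0)-z|\le Cm\,|g'(\zeta_0)|\le Cm^2Z_n\,n^{-\alpha}.$$
Using the first bound with a slightly larger exponent absorbs the factor $m^2$. Integrating the first bound between $h_0$ and $h$, and enlarging $Z_n$, gives the second. ∎

### 4.2. Identification of the limit

We use three published results.

- **(FK)** Under our assumptions, $\dot{\mathcal P}^{(n)}_{K_n}\to\mathbf L_\infty$ in distribution for the Hausdorff distance [FK18, Theorem 1.3 (ii)].
- **(B)** A univalent map which is continuous up to the circle is not constant on any subset of the circle of positive logarithmic capacity (Beurling; see [Pom92, Ch. 9]).
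- **(JS)** Let $\Omega$ be the image of $\{|w|>1\}$ under a univalent map which is Hölder up to the circle. Every homeomorphism of the sphere which is conformal off $\partial\Omega$ is a Möbius map [JS00]. Moreover $\partial\Omega$ has zero area [JM95].

*Proof of Theorem 1.1.* Take a subsequence along which $(\dot{\mathcal P}^{(n)}_{K_n},\Phi_n,Z_n)$ converges in distribution. By (FK) and Skorokhod's theorem, we may assume that it converges almost surely to $(\mathbf L_\infty,W,Z)$, where $\mathbf L_\infty$ is coded by a Brownian excursion $\mathbf e$. The map $W$ is univalent and $|W'[h,x]|\le Zh^{\alpha-1}$. So $W$ is $\alpha$-Hölder up to the circle.

**Step 1: $x\sim y$ implies $W[0,x]=W[0,y]$.** We may assume that the chord defined by $x,y$ is nontrivial. It is the only chord contained in $\mathbf L_\infty$ through any of its interior points. It is therefore a limit of chords of $\dot{\mathcal P}^{(n)}_{K_n}$, with endpoints $j_n/n\to x$ and $j'_n/n\to y$.

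By Section 2.1, $\Phi_n[0,j_n/n]=\Phi_n[0,j_n'/n]$. Lemma 4.1 gives $|W[h,x]-W[h,y]|\le2Zh^\alpha$ for every $h\in(0,1/2]$. Let $h\to0$.

**Step 2: the converse.** Suppose that $x<y$, $x\not\sim y$ and $W[0,x]=W[0,y]=z$. By symmetry, assume that $\mathbf e_y>\min_{[x,y]}\mathbf e$. For $a$ strictly between these two numbers, let $s_a$ be the last visit of $\mathbf e$ to $a$ before $y$, and $s_a'$ the first one after $y$. Then $x<s_a<y<s_a'<1$ and $s_a\sim s_a'$.

The external rays of angles $x,y$ form a Jordan curve through infinity. By Step 1, so do those of angles $s_a,s'_a$. These two curves cross at infinity, so they meet at another point. Hence $W[0,s_a]=z$.

The excursion $\mathbf e$ is $\frac13$-Hölder and maps the set of all $s_a$ onto an interval. This set thus has positive Hausdorff dimension, and so positive capacity. This contradicts (B). Hence $W$ is a welding of $\mathbf e$.

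**Step 3: uniqueness.** The image of the circle under any welding is a dendrite. It has empty interior and connected complement, and this complement is the image of $\{|w|>1\}$. If $\widetilde W$ is another welding, then $\widetilde W\circ W^{-1}$ therefore defines a homeomorphism of the sphere, conformal off $\mathbf T$. By (JS) and the normalization at infinity, it is the identity.

Two subsequential limits, coupled so as to have the same excursion $\mathbf e$, are thus equal. This proves (ii). Since $\alpha<1/4$ was arbitrary, it remains only to check the moment bound in (i), which follows from Proposition 3.1 and Fatou's lemma. ∎

## 5. Universality and the proof of Theorem 1.2

Let $\gamma_j=\mathbb E|a_j(W)|^2$, where $a_j(W)$ are the coefficients of $W$. By Theorem 1.1 and bounded convergence,
$$G_j(\mathbf 1_{A_n})\to\gamma_j\qquad\text{whenever } |A_n|/\sqrt n\to\infty\text{ and }|A_n|\le n/2. \tag{6}$$

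### 5.1. Circular polynomials

By (6) and Lemma 2.2, $\liminf_n\Gamma_j(n)\ge\gamma_j$ for every $j$. Since $\mathbf T$ has zero area, (U1) gives
$$\sum_jj\,\Gamma_j(n)\le1=\sum_jj\,\gamma_j .$$
Hence $\Gamma_j(n)\to\gamma_j$ for every $j$. The second part of Lemma 2.2, applied to $\mathbf 1_{A_n}$, now shows that $\Phi_{P_n^\circ}\to W$ in distribution.

Applying Lemma 2.2 again, we obtain the following criterion. If $\limsup\|t^{(n)}\|^{1/n}\le1$ and
$$\liminf_{n\to\infty}G_j(t^{(n)})\ge\gamma_j\quad\text{for every }j, \tag{7}$$
then $\Phi_{P_n}\to W$ in distribution.

### 5.2. Condition $(*)$ is sufficient

By continuity we may assume that $t=t^{(n)}$ is generic. By $(*)$, there are sequences $\varepsilon_n\to0$ and $N_n$ with $N_n/\sqrt n\to\infty$ such that every closed disk of radius $e^{-\varepsilon_nn}$ misses at least $N_n$ critical values.

Let $\delta=e^{-\varepsilon_nn}/n$, and link two indices when their critical values are at distance less than $\delta$. Each connected cluster has diameter at most $n\delta$, so it misses at least $N_n$ indices. If some cluster has at least $(n-1)/3$ elements, call it $A$. Otherwise, form $A$ by adding clusters until it has that many. Replacing $A$ by its complement if needed, we have
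$$|A|/\sqrt n\to\infty,\qquad|A|\le n/2,\qquad |t_k-t_l|\ge\delta\quad(k\in A,\ l\notin A).$$

For $|\lambda|<\delta$, the entries of $t+\lambda\mathbf 1_A$ are distinct. Each polynomial with critical values $t$ therefore continues holomorphically to this disk. By (1), its coefficient $a_j$ stays bounded by $2$ when $n$ is large. By the Schwarz lemma, $a_j$ moves by $O(1/n)$ on the circle $|\lambda|=\delta/n$.

Let $\lambda$ be uniform on this circle. Then
$$G_j(t)+o(1)=\mathbb E\,G_j(t+\lambda\mathbf 1_A)=(\delta/n)^{2(j+1)/n}\,\mathbb E\,G_j(\mathbf 1_A+t/\lambda)\ge(\delta/n)^{2(j+1)/n}\,G_j(\mathbf 1_A).$$
The second equality is (1). The inequality is the sub-mean value property of $\zeta\mapsto G_j(\mathbf 1_A+\zeta t)$, given by Lemma 2.1. Since $(\delta/n)^{1/n}\to1$, (6) implies (7).

### 5.3. Zeros and critical points

Assume that $\limsup\|t^{(n)}\|^{1/n}\le1$ and, by Skorokhod's theorem, that $\Phi_n=\Phi_{P_n}\to W$ almost surely. Fix $\rho>1$. For large $n$, no zero or critical point of $P_n$ lies in $\Phi_n(\{|w|\ge\rho\})$. So these points stay bounded, and all their accumulation points lie in $\mathbf T$.

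Let $\mu_n$ be the empirical measure of the zeros. For $k\ge0$, the argument principle gives
$$\int z^k\,d\mu_n=\frac1{2\pi i}\oint_{|w|=\rho}\Phi_n(w)^k\,\frac{dw}w\longrightarrow\int z^k\,d\mu .$$
Since $P_n'(\Phi_n(w))\,\Phi_n'(w)=nw^{n-1}$, the same formula holds for the critical points, up to an error $O(1/n)$.

The set $\mathbf T$ has empty interior and connected complement. By Lavrentiev's theorem, the powers $z^k$ span a dense subspace of $C(\mathbf T)$. This proves (i). Since $\mu$ has support $\mathbf T$, (ii) follows.

### 5.4. Condition $(*)$ is necessary

Suppose that $\Phi_{P_n}\to W$ but that $(*)$ fails. Along a subsequence, all but $C\sqrt n$ critical values lie in a disk of radius $e^{-\varepsilon n}$, for some fixed $\varepsilon>0$. Adding a constant to $P_n$ does not change $a_1,\dots,a_{n-2}$. We may thus assume that this disk is centred at $0$ and that $t^{(n)}$ is generic. By Section 5.3, we may also assume that $\mu_n\to\mu$ almost surely.

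Remove from $T(P_n)$ the edges whose critical values lie outside the disk. They form a uniform set of at most $C\sqrt n$ edges, and the height of the tree is of order $\sqrt n$. The component of the root therefore has expected size at least $cn$. The zeros in its sheets are connected by lifts of the segments $[0,t_k]$.

So, with probability bounded below, a continuum $E_n\subset\{|P_n|\le e^{-\varepsilon n}\}$ contains at least $cn$ zeros. The classes of $\sim$ are finite, so $\mu$ has no atoms. There is thus $\eta>0$ such that, with positive probability, such a continuum has diameter at least $\eta$ for infinitely many $n$.

For these $n$, choose a probability measure $\theta_n$ on $E_n$ whose projection on some line is uniform on a segment of length $\eta$. Every disk of radius $r$ has $\theta_n$-mass at most $2r/\eta$. The potentials $U_n(z)=\int\log|z-y|\,d\theta_n(y)$ are then locally uniformly bounded and equicontinuous. Hence
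$$-\varepsilon\ge\frac1n\int\log|P_n|\,d\theta_n=\int U_n\,d\mu_n=\int U_n\,d\mu+o(1).$$

On the other hand, for every $y$ the function $\log|(W(w)-y)/w|$ is subharmonic on $\{|w|>1\}\cup\{\infty\}$ and vanishes at infinity. So $\int\log|z-y|\,d\mu(z)\ge0$, and therefore $\int U_n\,d\mu\ge0$. This contradiction completes the proof of Theorem 1.2. ∎
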